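# A short elementary proof of the Heine–Shapiro count of Van Vleck polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro proved that a non-degenerate differential operator of Fuchs index $r$ has exactly $\binom{n+r+1}{r+1}$ Van Vleck polynomials, counted with multiplicity, that admit a Stieltjes polynomial of degree at most $n$. We prove this using only the expansion of a determinant and the implicit function theorem, applied at the first-order operator $z(z-1)\cdots(z-r)\,d/dz$. No Bézout theorem and no property of determinantal varieties is assumed. The count in exact degree $n$ and the higher-order form of Heine's theorem follow in a few lines each.

## 1. Introduction

Let $P_d$ be the space of complex polynomials in $z$ of degree at most $d$, with $P_{-1}=0$. Fix integers $n,r\ge 0$ and $k\geq 1$, and put
$$N=\binom{n+r+1}{r+1}.$$
Consider an operator
$$A=\sum_{i=1}^k Q_i(z)\frac{d^i}{dz^i},\qquad Q_i\in P_{i+r}. \tag{1}$$
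Every higher Lamé operator of Fuchs index $r$ has this form. It is called non-degenerate if $\deg Q_k=k+r$; we shall not need this assumption.

Call $V=v_0+v_1z+\dots+v_rz^r$ a *Van Vleck polynomial* of $A$ if $AS+VS=0$ for some nonzero $S\in P_n$. Such an $S$ is a *Stieltjes polynomial* of $V$.

Write $Az^p=\sum_q a_{pq}z^q$. The map $A+V\colon P_n\to P_{n+r}$ has the matrix
$$M=(a_{pq}+v_{q-p})_{0\le p\le n,\ 0\le q\le n+r},$$
where $v_j=0$ for $j\notin\{0,\dots,r\}$. The Van Vleck polynomials are therefore the zeros of the ideal $I_A\subset\mathbb C[v]=\mathbb C[v_0,\dots,v_r]$ generated by the maximal minors of $M$. Put
$$B_A=\mathbb C[v]/I_A .$$

The *multiplicity* $\mu_A(V)$ is the dimension of the localization of $B_A$ at $V$. This is the natural multiplicity of [S, Definition 2], in the explicit form given in [BSS, Remark 5]. In Section 4 we also check directly that it agrees with the geometric description in [S].

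Finally, put $L_d=a_{d,d+r}$.

**Theorem** (Shapiro [S]). *Let $A$ be as in (1).*

**(a)** *$A$ has finitely many Van Vleck polynomials, and their multiplicities add up to $N$.*

**(b)** *Suppose $L_n\ne L_d$ for all $d<n$. Then the Van Vleck polynomials with a Stieltjes polynomial of degree exactly $n$ have total multiplicity $\binom{n+r}{r}$. None of them has a Stieltjes polynomial of smaller degree.*

**(c)** *Suppose the coefficients of $Q_1\in P_{1+r},\dots,Q_k\in P_{k+r}$ are algebraically independent over $\mathbb Q$. Then exactly $\binom{n+r}{r}$ distinct Van Vleck polynomials have a Stieltjes polynomial of degree $n$. For each of them, the polynomial solution of $AS+VS=0$ is unique up to a scalar.*

Part (a) is the main theorem of [S] (Theorem 5 of the arXiv version). Parts (b) and (c) are its Proposition 1 and Theorem 4. For $k=2$, part (c) goes back to Heine [H].

### Earlier proofs

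The simplest earlier proof of (a) that I know is that of [S] and [BSS, Lemma 1]. It quotes the degree of the variety of matrices of non-maximal rank [BV, Proposition 2.15] and then uses conservation of intersection numbers. That deduction is brief, but the number $N$ is imported from the theory of determinantal rings.

Later work on rectangular eigenvalue problems relies on the same lemma. Hochstenbach, Košir and Plestenjak [HKP], building on work of Alsubaie, realize the solutions as joint eigenvalues of commuting matrices. They quote the lemma for the count with multiplicities, as do Plestenjak and Vermeersch [PV].

The proof of (c) in [S] follows Heine in using elimination and a weighted Bézout theorem. It also needs the theory of discriminants and an operator whose solutions are all distinct. The latter is supplied by Brändén's theorem on hyperbolicity preservers [B].

For the special equation $S''-2QS'=VS$, Masoero and Shapiro [MS] obtain the count from a weighted Bézout theorem. They prove generic simplicity by an asymptotic analysis of clusters of Hermite zeros.

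### What is new

The contribution of this note is the proof, which replaces all of these inputs with one example. The first-order equation $QS'+VS=0$ has $N$ explicit solutions, and a residue computation shows that they survive perturbation. Together with an easy upper bound, this gives one basis of $B_A$ that works for every $A$.

Apart from linear algebra and elementary facts about polynomials, we use only the implicit function theorem and the decomposition of a finite-dimensional commutative algebra into its localizations. Resonant operators, multiple solutions and families of Stieltjes polynomials need no separate treatment.

Two ingredients have precedents. The fact behind Lemma 1, that the maximal minors of the band matrix $(v_{q-p})$ span all forms of degree $n+1$, is classical; see for example [BSS, Lemma 2]. We reprove it. Labelling solutions by compositions goes back to Stieltjes [St], and [MS] combines such a labelling with the implicit function theorem. In Lemma 2 the starting solutions are exact, so no asymptotic analysis is needed.

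## 2. Proof of the main theorem

Let $\mathcal T$ be the vector space of all linear maps $A\colon P_n\to P_{n+r}$ such that $A(P_d)\subset P_{d+r}$ for $0\le d\le n$. Its coordinates are the $a_{pq}$ with $q\le p+r$. Every operator (1) defines an element of $\mathcal T$, and the definitions above make sense for every $A\in\mathcal T$.

Regard these $a_{pq}$ as variables, and let $I\subset\mathbb C[a,v]$ be the ideal of maximal minors of $M$. There are exactly $N$ monomials of degree at most $n$ in $v_0,\dots,v_r$. Call them $e_1,\dots,e_N$.

**Lemma 1.** *Modulo $I$, every monomial in $v$ is a linear combination of $e_1,\dots,e_N$ with coefficients in $\mathbb Z[a]$.*

*Proof.* By induction on the degree, it suffices to treat a monomial $v_{j_0}\cdots v_{j_n}$ of degree $n+1$, where $j_0\le\dots\le j_n$. Call $\sum_p j_p^2$ its weight.

Take the minor of $M$ on the columns $q_p=p+j_p$, which increase strictly with $p$. Its part of degree $n+1$ in $v$ is
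$$\sum_\sigma \operatorname{sgn}(\sigma)\prod_{p=0}^n v_{q_{\sigma(p)}-p}.$$
The identity permutation gives our monomial. Every other nonzero term has larger weight, because by the rearrangement inequality $\sum_p(q_{\sigma(p)}-p)^2$ is minimal only for $\sigma=\mathrm{id}$.

So, modulo $I$, our monomial is a $\mathbb Z[a]$-combination of the $e_i$ and of monomials of degree $n+1$ and larger weight. There are finitely many monomials of degree $n+1$, so downward induction on the weight finishes the proof. ∎

Put
$$Q=z(z-1)\cdots(z-r),\qquad A_0=Q\,\frac{d}{dz}\in\mathcal T.$$
Let $m=(m_0,\dots,m_r)$ run over the $N$ tuples of non-negative integers with $|m|=\sum_i m_i\le n$.

**Lemma 2.** *There is an open neighbourhood $U$ of $A_0$ in $\mathcal T$ such that every $A\in U$ has $N$ distinct Van Vleck polynomials $V_m(A)$, where $V_m(A)$ has a Stieltjes polynomial of degree $|m|$.*

*Proof.* For $A_0$, take
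$$S_m=\prod_{i=0}^r(z-i)^{m_i},\qquad V_m=-Q\,\frac{S_m'}{S_m}=-\sum_{i=0}^r m_i\frac{Q}{z-i}.$$
Then $A_0S_m+V_mS_m=0$. The $V_m$ are distinct, since $V_m(i)=-m_iQ'(i)$.

Fix $m$ and put $d=|m|$. For $A\in\mathcal T$, consider the equation
$$(A+V_m+w)(S_m+s)=0,\qquad (s,w)\in P_{d-1}\times P_r.$$
Its left side lies in $P_{d+r}$, so this is a system of $d+r+1$ equations in as many unknowns. Its linearization at $A=A_0$, $(s,w)=(0,0)$ is
$$(s,w)\longmapsto Qs'+V_ms+wS_m=QS_m\left(\Big(\frac{s}{S_m}\Big)'+\frac wQ\right).$$

Suppose this expression vanishes. The derivative of a rational function has no residues, so $w$ vanishes at the $r+1$ simple zeros of $Q$. Hence $w=0$. Then $s/S_m$ is constant, and $s\in P_{d-1}$ forces $s=0$.

The linearization is thus invertible. By the implicit function theorem, each of the $N$ solutions continues to all $A$ near $A_0$. The resulting $V_m(A)$ remain distinct by continuity. ∎

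**Proposition.** *For every $A\in\mathcal T$, the monomials $e_1,\dots,e_N$ form a basis of $B_A$.*

*Proof.* First let $A\in U$. Every function on the $N$ points $V_m(A)\in P_r$ is the restriction of a polynomial in $v$. By Lemma 1, it is the restriction of a linear combination of $e_1,\dots,e_N$. These $N$ monomials are therefore linearly independent as functions on those points.

A polynomial on $\mathcal T$ that vanishes on $U$ is zero, so we obtain:

> $(*)$ Let $c_1,\dots,c_N\in\mathbb C[a]$. If $\sum_i c_i(A)e_i(V)=0$ whenever $A\in\mathcal T$ and $V$ is a Van Vleck polynomial of $A$, then all $c_i=0$.

In particular, $\sum_i c_ie_i\in I$ implies that all $c_i=0$. Together with Lemma 1, this says
$$\mathbb C[a,v]/I=\mathbb C[a]\,e_1\oplus\dots\oplus\mathbb C[a]\,e_N,$$
a free $\mathbb C[a]$-module.

Now take any $A\in\mathcal T$, and reduce both sides modulo the maximal ideal of the point $A$ in $\mathbb C[a]$. The left side becomes $B_A$, and the right side becomes a vector space with basis $e_1,\dots,e_N$. ∎

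**Proof of (a).** The algebra $B_A$ has dimension $N$. It therefore has finitely many maximal ideals and is the product of its localizations at them. Hence $\sum_V\mu_A(V)=N$. ∎

## 3. Exact degree and generic operators

For $f\in\mathbb C[v]$, let $H_f(A)$ be the matrix of multiplication by $f$ on $B_A$ in the basis $(e_i)$. By Lemma 1 its entries are polynomials in $a$, with integer coefficients when $f$ is a monomial. In the localization at $V$, the element $f-f(V)$ is nilpotent. Thus
$$\det\big(t-H_f(A)\big)=\prod_V\big(t-f(V)\big)^{\mu_A(V)}, \tag{2}$$
where $V$ runs over the Van Vleck polynomials of $A$.

**Proof of (b).** If $AS+VS=0$ and $\deg S=d$, the coefficient of $z^{d+r}$ gives
$$v_r=-L_d. \tag{3}$$

For $A\in U$, the Proposition shows that the $V_m(A)$ are all the Van Vleck polynomials and that each has multiplicity one. Exactly $\binom{d+r}{r}$ tuples $m$ have $|m|=d$. So (2) and (3) give
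$$\det\big(t-H_{v_r}(A)\big)=\prod_{d=0}^n(t+L_d)^{\binom{d+r}{r}} \tag{4}$$
on $U$. Both sides are polynomials in $a$ and $t$, so (4) holds on all of $\mathcal T$.

Now suppose $L_n\ne L_d$ for all $d<n$. By (3), a Van Vleck polynomial has a Stieltjes polynomial of degree $n$ exactly when $v_r=-L_n$, and it then has none of smaller degree. By (2) and (4), these Van Vleck polynomials have total multiplicity $\binom{n+r}{r}$. ∎

Formula (4) also covers resonant operators. For any $\lambda$, the Van Vleck polynomials with $v_r=-\lambda$ have total multiplicity
$$\sum_{d\le n,\ L_d=\lambda}\binom{d+r}{r}.$$

**Proof of (c).** We use Hermite's classical trace form. Put
$$D=\det\big(\operatorname{tr}H_{e_ie_j}\big)_{i,j=1}^N\in\mathbb Z[a].$$
By (2), the matrix in this determinant equals $E^{\mathsf T}\operatorname{diag}(\mu_A(V))\,E$. Here $E=(e_i(V))$ has $N$ columns and one row for each Van Vleck polynomial $V$. Its rows are independent, because the $e_i$ span the functions on this finite set. Hence $D(A)\ne0$ exactly when $E$ has $N$ rows, that is, when all multiplicities equal one. In particular, $D(A_0)\neq0$.

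On the family (1), both $D$ and the differences $L_d-L_{d'}$, for all integers $d>d'\ge0$, are integer polynomials in the coefficients of the $Q_i$. None of them is the zero polynomial, since the family contains $A_0$, for which $D\ne0$ and $L_d=d$.

So none of them vanishes when the coefficients are algebraically independent. Then (b) applies and all multiplicities are one, which gives the count.

By (3), all nonzero polynomial solutions belonging to a given $V$ have the same degree. The difference of two monic solutions must therefore be zero. ∎

One may prefer to normalize $Q_k$ to be monic and assume that the remaining coefficients are algebraically independent. To reduce to (c), multiply $A$ by a number $\tau$ transcendental over the field they generate. This only replaces each $V$ by $\tau V$.

## 4. A check on the definition of multiplicity

This section is not used above. In [S], the multiplicity of $V$ is described as the local multiplicity at $A+V$ of the intersection of the pencil $A+P_r$ with the set $X\subset\mathcal T$ of non-injective maps. (The set $X$ is called $TM^1$ there.) Our proof shows that both usual readings of this description give $\mu_A(V)$.

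*As the dimension of a local algebra.* Let $g$ be a polynomial on $\mathcal T$ that vanishes on $X$. By Lemma 1, $g(A+V)\equiv\sum_i c_ie_i$ modulo $I$, and by $(*)$ all $c_i$ are zero. So $g(A+V)\in I$. Setting $V=0$ shows that the maximal minors generate the whole ideal of $X$. Thus $B_A$ is the coordinate algebra of the intersection of the reduced variety $X$ with the pencil.

*As the number of nearby intersection points after a generic small translation of the pencil.* Let $A'\to A$. The Van Vleck polynomials of $A'$ stay bounded, by (2) with $f=v_0,\dots,v_r$. Each of their limit points is a zero of $I_A$.

Choose $f$ taking distinct values at the Van Vleck polynomials of $A$. By continuity of the roots of (2), the Van Vleck polynomials of $A'$ near $V$ have total multiplicity $\mu_A(V)$. When $D(A')\neq0$ they are all simple, so there are exactly $\mu_A(V)$ of them.
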